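\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{introthm}{Theorem~\ref{thm:main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\rk{\operatorname{rk}}
\def\trdeg{\operatorname{trdeg}}
\def\bangle#1{\langle #1 \rangle}

\begin{document}

\title[Multigraded factorial rings and pencils]
{Multigraded factorial rings \\ and pencils of prime elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hausen, Herppich and S\"u\ss{} showed that the finitely generated
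factorial algebras with an effective complexity one multigrading,
trivial degree zero part and constant units are given by trinomial
relations. We present a short elementary proof, valid over
algebraically closed fields of any characteristic. Its main step
shows that, up to scalars, all but finitely many homogeneous primes
lie in one two-dimensional vector space. The trinomials are the linear
relations in this space. The argument also classifies the algebras
that have nonconstant units.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\KK$ is an algebraically closed field of arbitrary
characteristic. The purpose of this note is to give an elementary
proof of the structure theorem~\cite[Thm.~1.9]{HaHeSu} of Hausen,
Herppich and S\"u\ss, on which their classification of Fano varieties
with torus action rests. The theorem concerns finitely generated
factorial $\KK$-algebras $R = \oplus_{u \in M} R_u$ graded by a lattice
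$M$. The grading is called \emph{effective} if $M$ is generated by the
degrees of the nonzero homogeneous elements, and then its
\emph{complexity} is $\dim R - \rk M$. In dimensions two and three, the
result goes back to Mori~\cite{Mo} and Ishida~\cite{Is}.

The rings that occur are built from pairwise linearly independent
vectors $a_0, \ldots, a_r \in \KK^2$ and monomials
$f_i = T_{i1}^{l_{i1}} \cdots T_{in_i}^{l_{in_i}}$ in disjoint sets of
variables. Imposing on the $f_i$ the linear relations satisfied by the
$a_i$ gives an algebra $R(A,\mathfrak{n},L)$, graded by an abelian
group $K$; see Construction~\ref{constr:ring}. The data are
\emph{admissible} if no prime number divides all exponents of two
different~$f_i$.

\begin{introthm}
A graded $\KK$-algebra $R$ is finitely generated and factorial, has an
effective lattice grading of complexity one, and satisfies $R_0 = \KK$
and $R^* = \KK^*$, if and only if it is isomorphic to one of the
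following:
\begin{enumerate}
\item
$\KK[T_1, \ldots, T_d]$, where the degrees of the variables are nonzero,
generate the grading group $\ZZ^{d-1}$ and span a pointed cone in
$\QQ^{d-1}$,
\item
$R(A,\mathfrak{n},L)[S_1, \ldots, S_m]$ with its
$(K \times \ZZ^m)$-grading, where $(A,\mathfrak{n},L)$ is admissible.
\end{enumerate}
\end{introthm}

The condition $R^* = \KK^*$ is tacit in~\cite{HaHeSu}. It holds for all
rings of the list, and Freudenburg and Nagamine~\cite{FrNa} pointed out
that a condition of this kind is necessary; see also
Example~\ref{ex:units}. In Theorem~\ref{thm:units} we drop it, and so
describe every algebra satisfying the hypotheses as printed
in~\cite{HaHeSu}.

The harder half of the theorem is the completeness of the list. The
original proof realizes an orbit space of the torus action as a
non-separated curve and then follows the Cox ring computation
of~\cite{HaSu}. The versions for more general gradings in~\cite{HaHe},
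\cite[Sec.~4.4.2]{ArDeHaLa} and~\cite{HaWr} take the same route. The
algebraic proof in~\cite{FrNa}, which works in every characteristic and
also covers unirational rings, first shows that $R$ is rational and
then uses a theory of signature sequences developed for the purpose.

In Section~\ref{sec:pencils} we replace these methods by the following
observation. Fix homogeneous prime generators of $R$, and let $p,q$ be
homogeneous primes not associated to any of them. By a dimension count,
$p$ divides a nonzero element of degree $\deg q$, and $q$ divides one
of degree $\deg p$. The two cofactors have opposite degrees and are
therefore units. This puts all such primes into a single pencil, and
factoring finitely many members of the pencil yields the presentation
of $R$. No quotients, Cox rings or facts on curves are used, and
rationality is not needed beforehand. A distinguished pencil of
semi-invariants is a familiar feature of complexity one actions,
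see~\cite{Pa,Ti}; our contribution is this direct way of finding it and
of deducing the theorem from it.

The other half, factoriality of $R(A,\mathfrak{n},L)$, is obtained
in~\cite{HaHeSu} from equivariant Picard groups and in~\cite{DaFrNa}
from extensions of Samuel's criteria. In Section~\ref{sec:triples} we
read it off from a monomial basis. This idea is not new: Gaifullin and
Petrov~\cite[Lemma~2.35]{GaPe} use it to adjoin one monomial at a time,
and the homogeneous components of $R(A,\mathfrak{n},L)$ were described
in~\cite{ArHaHeLi}. Treating all monomials at once removes the
induction, and gives integrality and the dimension at the same time.

Apart from elementary algebra, we use two textbook facts,
see~\cite[\S5 and Thm.~20.2]{Ma}. The dimension of a finitely generated
integral $\KK$-algebra equals its transcendence degree. A noetherian
domain is factorial if it becomes so after inverting a set of prime
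elements (Nagata's criterion).

\section{Factorial rings from admissible triples}
\label{sec:triples}

We introduce the rings of~\cite{HaHeSu} and show that they have the
required properties. An isomorphism of graded algebras is understood
to come with an isomorphism of the grading groups.

\begin{construction}
\label{constr:ring}
Fix $r \ge 1$, pairwise linearly independent vectors
$A = (a_0, \ldots, a_r)$ in $\KK^2$, and positive integers
$\mathfrak{n} = (n_0, \ldots, n_r)$ and $L = (l_{ij})$, where
$0 \le i \le r$ and $1 \le j \le n_i$. With
$\alpha_{ij} := \det(a_i,a_j)$, put
\begin{align*}
f_i & := T_{i1}^{l_{i1}} \cdots T_{in_i}^{l_{in_i}},
\\
g_i & := \alpha_{i+1,i+2} f_i + \alpha_{i+2,i} f_{i+1}
         + \alpha_{i,i+1} f_{i+2},
\\
R(A,\mathfrak{n},L) & := \KK[T_{ij}] \, / \,
         \bangle{g_0, \ldots, g_{r-2}}.
\end{align*}
Let $n := n_0 + \ldots + n_r$, write $l_i \in \ZZ^n$ for the exponent
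vector of $f_i$, and set
$$
K \ := \ \ZZ^n \, / \, \bangle{l_1 - l_0, \ldots, l_r - l_0}.
$$
For $m \ge 0$, we grade $R(A,\mathfrak{n},L)[S_1, \ldots, S_m]$
effectively by $K \times \ZZ^m$, taking as the degree of a monomial the
class of its exponent vector. The triple $(A,\mathfrak{n},L)$ is
\emph{admissible} if no prime number divides two of the vectors
$l_0, \ldots, l_r$.
\end{construction}

\begin{proposition}
\label{prop:factorial}
If $(A,\mathfrak{n},L)$ is admissible, then $K$ is a lattice and
$R := R(A,\mathfrak{n},L)[S_1, \ldots, S_m]$ is factorial. Its grading
has complexity one, and we have $R_0 = \KK$ and $R^* = \KK^*$.
\end{proposition}

The two lemmas preceding the proof are standard; for the last assertion
of the second one, compare~\cite{An}.

\begin{lemma}
\label{lem:torsion}
The group $K$ is torsion free if and only if $(A,\mathfrak{n},L)$ is
admissible.
\end{lemma}

\begin{proof}
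The vectors $l_1 - l_0, \ldots, l_r - l_0$ are linearly independent.
So $K$ has $p$-torsion if and only if they become dependent modulo the
prime $p$. This means that $\sum c_i l_i = 0$ and $\sum c_i = 0$ hold
for some $c_0, \ldots, c_r \in \ZZ/p\ZZ$, not all zero. As the $l_i$
have disjoint supports, such $c_i$ exist if and only if two of the
$l_i$ vanish modulo~$p$.
\end{proof}

\begin{lemma}
\label{lem:graded}
Let $R \ne 0$ be a finitely generated $\KK$-algebra graded by a lattice
$M$, and assume that the set $H$ of nonzero homogeneous elements is
closed under multiplication. In~(2) and~(3), let the grading be
effective.
\begin{enumerate}
\item
The ring $R$ is integral, and all divisors of elements of $H$ lie
in~$H$.
\item
Let $F$ be the field of all $a/b$ with $a,b$ homogeneous of equal
degree and $b \ne 0$. Then $\dim R = \rk M + \trdeg_\KK F$. In
particular, $\dim R > \rk M$ holds if and only if
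$\dim_\KK R_u \ge 2$ for some $u \in M$.
\item
If $H$ is the direct product of a group and a free commutative monoid,
then $R$ is factorial.
\end{enumerate}
\end{lemma}

\begin{proof}
Order $M$ lexicographically. The highest component of a product of
nonzero elements is the product of their highest components, and
likewise for the lowest. This gives~(1).

Choose homogeneous fractions $t_1, \ldots, t_k$ whose degrees form a
basis of $M$. Then $H^{-1}R$ is the Laurent polynomial ring
$F[t_1^{\pm 1}, \ldots, t_k^{\pm 1}]$, which gives the formula
in~(2). The supplement holds because $\KK$ is algebraically closed, so
that $\trdeg_\KK F > 0$ is equivalent to $F \ne \KK$.

For~(3), let $p$ be a basis element of the free monoid. By~(1),
divisibility among elements of $H$ is the same in $H$ as in $R$. So $p$
is not a unit, and it divides a product of homogeneous elements only if
it divides a factor. Thus~(1) applies to $R/pR$ and shows that $p$ is
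prime. Inverting all these primes gives the factorial ring $H^{-1}R$,
and Nagata's criterion applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factorial}]
The group $K$ is a lattice by Lemma~\ref{lem:torsion}. Call a monomial
in the $T_{ij}, S_k$ \emph{reduced} if no $f_i$ divides it. Every
monomial is uniquely of the form $f_0^{c_0} \cdots f_r^{c_r} h$ with
$h$ reduced. Hence $\KK[f_0, \ldots, f_r]$ is a polynomial ring in the
$f_i$, and the reduced monomials are a basis of $\KK[T_{ij},S_k]$ over
it.

Regard the $a_i$ as linear forms in $B := \KK[x,y]$. By Cramer's rule,
$g_0, \ldots, g_{r-2}$ lie in the kernel of the surjection
$\KK[f_0, \ldots, f_r] \to B$, $f_i \mapsto a_i$. Being $r-1$
independent linear forms in the $f_i$, they generate this kernel. So
$R$ is a free $B$-module on the reduced monomials, and $f_i = a_i$
holds in $R$. Writing $B_c$ for the space of forms of degree $c$, we
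have
\begin{equation}
\label{eq:basis}
R \ = \ \bigoplus_{h \text{ reduced}, \ c \ge 0} B_c \, h .
\end{equation}

The summand $B_c h$ is homogeneous of degree $\deg h + c \deg f_0$. If
$B_{c'} h'$ has the same degree, then the exponent vector of $h/h'$ is
$\sum c_i l_i$ with integers $c_i$ of sum $c'-c$. Here $c_i > 0$ would
give $f_i \mid h$, and $c_i < 0$ would give $f_i \mid h'$. Thus
$(h,c) = (h',c')$, and the summands in~\eqref{eq:basis} are exactly the
nonzero homogeneous components of $R$. In particular, $R_0 = \KK$.

Choose a set $\Lambda$ of linear forms which, together with
$a_0, \ldots, a_r$, represents each line in $B_1$ exactly once. Binary
forms split uniquely into linear factors. So, by~\eqref{eq:basis}, the
products
$$
\gamma \cdot \bigl( f_0^{c_0} \cdots f_r^{c_r} h \bigr) \cdot
\prod_{b \in \Lambda} b^{c_b},
\qquad \gamma \in \KK^*, \quad h \text{ reduced},
$$
with nonnegative exponents, almost all zero, run through the set $H$ of
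nonzero homogeneous elements exactly once. The expression in brackets
runs through all monomials exactly once. Hence $H$ is closed under
multiplication, and it is the product of $\KK^*$ and the free
commutative monoid on the $T_{ij}$, the $S_k$ and $\Lambda$. By
Lemma~\ref{lem:graded}, the ring $R$ is factorial with $R^* = \KK^*$.
Finally, \eqref{eq:basis} gives $F = \KK(x/y)$, so the complexity is
one.
\end{proof}

\section{Pencils in UFDs of complexity one}
\label{sec:pencils}

We now show that the rings of the preceding section exhaust all
possibilities.

\begin{theorem}
\label{thm:main}
A graded $\KK$-algebra $R$ is finitely generated and factorial, has an
effective lattice grading of complexity one, and satisfies $R_0 = \KK$
and $R^* = \KK^*$, if and only if it is isomorphic to one of the
following:
\begin{enumerate}
\item
$\KK[T_1, \ldots, T_d]$, where the degrees of the variables are nonzero,
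generate the grading group $\ZZ^{d-1}$ and span a pointed cone in
$\QQ^{d-1}$,
\item
$R(A,\mathfrak{n},L)[S_1, \ldots, S_m]$ with its
$(K \times \ZZ^m)$-grading, where $(A,\mathfrak{n},L)$ is admissible.
\end{enumerate}
\end{theorem}

Let $R = \oplus_M R_u$ have the properties named in the theorem. By
Lemma~\ref{lem:graded}~(1), factors of nonzero homogeneous elements are
homogeneous. Factoring a system of homogeneous generators, we obtain
pairwise nonassociated homogeneous primes $z_1, \ldots, z_N$ that
generate $R$. Their degrees generate $M$.

\begin{definition}
A homogeneous prime of $R$ is \emph{general} if it is associated to
none of the $z_k$. A \emph{pencil} is a two-dimensional vector subspace
of some $R_u$ spanned by two elements without a common prime factor.
Its \emph{members} are its nonzero elements.
\end{definition}

A pencil has nonzero degree, so its members are not units. Two
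nonproportional members span the pencil and hence are coprime. Thus, up
to scalars, each $z_k$ divides at most one member. Since $\KK$ is
infinite, it follows that
\begin{equation}
\label{eq:general}
\text{every pencil has a basis consisting of products of general primes.}
\end{equation}

\begin{proposition}
\label{prop:pencil}
There is a pencil $V$ containing all general primes. For every pencil
$W$ there is an integer $c$ such that each member of $W$ is a product
of $c$ members of $V$.
\end{proposition}

\begin{lemma}
\label{lem:general}
A general prime $p$ lies in some pencil $V_p$, and it divides a member
of every pencil.
\end{lemma}

\begin{proof}
The component of $R$ containing $p$ is spanned by monomials in the
$z_k$. Any of these is coprime to $p$ and spans a pencil together with
$p$.

The $M$-grading of the domain $R/pR$ is effective, because no $z_k$
vanishes in it. Moreover, $\dim R/pR \le \dim R - 1 = \rk M$. By
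Lemma~\ref{lem:graded}~(2), all homogeneous components of $R/pR$ have
dimension at most one. So no pencil maps injectively to $R/pR$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pencil}]
By Lemma~\ref{lem:graded}~(2), some $R_u$ contains two linearly
independent elements. Cancelling their greatest common divisor, we get
a pencil. By~\eqref{eq:general}, there is a general prime $p$. Set
$V := V_p$ and $w := \deg p \ne 0$.

Let $q$ be any general prime. Lemma~\ref{lem:general} provides nonzero
homogeneous $a,b \in R$ with
$$
aq \ \in \ V_p, \qquad\qquad bp \ \in \ V_q .
$$
Then $\deg a = \deg p - \deg q = - \deg b$. Hence $ab$ is a nonzero
element of $R_0 = \KK$. We conclude $a \in R^* = \KK^*$ and thus
$q \in V$.

Now let $W \subseteq R_u$ be a pencil. By~\eqref{eq:general}, it is
spanned by two products of members of $V$. Both have the same number
$c$ of factors, determined by $u = cw$. So every member of $W$ is a
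binary form of degree $c$ in a basis of $V$, and such a form splits
into $c$ linear factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In~(1), no nonconstant monomial has degree zero, and the remaining
properties are clear. The algebras in~(2) are covered by
Proposition~\ref{prop:factorial}. Conversely, let $R$ be as above. We
show that it is of the form~(2).

Let $V$ be the pencil of Proposition~\ref{prop:pencil}. Choose pairwise
nonproportional members $a_0, \ldots, a_r$ of $V$, with $r \ge 1$, that
include up to scalars every member divisible by some $z_k$. After
rescaling the $a_i$, write their prime factorizations as
$$
a_i \ = \ \tau_{i1}^{l_{i1}} \cdots \tau_{in_i}^{l_{in_i}} .
$$
Let $\sigma_1, \ldots, \sigma_m$ be those $z_k$ that divide no member
of $V$. The $\tau_{ij}$ and $\sigma_k$ are pairwise nonassociated
homogeneous primes. They generate $R$, as each $z_k$ is a scalar
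multiple of one of them. Identifying $V$ with $\KK^2$, we obtain a
triple $(A,\mathfrak{n},L)$. Since $g_i$ is a linear relation among
$a_i,a_{i+1},a_{i+2}$, there is an epimorphism
$$
\varphi \colon R(A,\mathfrak{n},L)[S_1, \ldots, S_m] \ \to \ R,
\qquad T_{ij} \mapsto \tau_{ij}, \quad S_k \mapsto \sigma_k .
$$
Since all $a_i$ have the same degree, there is also an epimorphism
$\psi \colon K \times \ZZ^m \to M$ with
$\psi(\deg h) = \deg \varphi(h)$ for every monomial $h$.

We claim that $\psi$ is injective. Write an element of its kernel as
$\deg h - \deg h'$ with monomials $h,h'$ having no variable in common.
Then $\varphi(h)$ and $\varphi(h')$ are coprime and of equal degree. If
they are proportional, then they are units and $h = h' = 1$. Otherwise
they span a pencil, and by Proposition~\ref{prop:pencil} both are
products of the same number $c$ of members of $V$. Consider one of
these members. It is not a unit, its prime factors are among the
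$\tau_{ij}$ and $\sigma_k$, and no $\sigma_k$ divides it. So it shares
a factor with some $a_i$ and hence is proportional to $a_i$. By unique
factorization in $R$, each of $h,h'$ is therefore a product of $c$
factors taken from $f_0, \ldots, f_r$. This gives
$\deg h = c \deg f_0 = \deg h'$, as claimed.

Thus $\psi$ is an isomorphism. In particular, $K$ is torsion free, and
the triple is admissible by Lemma~\ref{lem:torsion}. By
Proposition~\ref{prop:factorial}, the source of $\varphi$ is a domain
of dimension $\rk M + 1 = \dim R$. Hence the epimorphism $\varphi$ is
an isomorphism.
\end{proof}

\begin{remark}
The proof shows that the algebras in~(1) also occur in~(2). Moreover,
$K$ has rank $n-r$, so the algebras in~(2) have dimension $n+m-r+1$.
Dimension two forces $m = 0$ and $n_0 = \ldots = n_r = 1$, which gives
the rings of~\cite{Mo}.
\end{remark}

\section{UFDs with nonconstant units}
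\label{sec:units}

The proof of Theorem~\ref{thm:main} is complete. In this supplement, we
determine what happens without the condition $R^* = \KK^*$.

\begin{example}
\label{ex:units}
Grade the factorial ring $R := \KK[T_1,T_2,U^{\pm 1}]$ by $\ZZ^2$ via
$$
\deg T_1 = (1,0), \qquad \deg T_2 = (1,1), \qquad \deg U = (0,2).
$$
This grading is effective of complexity one with $R_0 = \KK$. Because
of the unit $U$, the ring is not in the list of
Theorem~\ref{thm:main}. The role of $V$ is played by the span of
$UT_1^2$ and $T_2^2$.
\end{example}

\begin{construction}
\label{constr:units}
Take $(A,\mathfrak{n},L)$ and $m$ as in Construction~\ref{constr:ring},
an integer $s \ge 0$ and $e_0, \ldots, e_r \in \ZZ^s$. Form the $g_i$
as before, but with
$f_i := U^{e_i} T_{i1}^{l_{i1}} \cdots T_{in_i}^{l_{in_i}}$. The algebra
$$
\KK[T_{ij}, S_k, U_1^{\pm 1}, \ldots, U_s^{\pm 1}]
\, / \, \bangle{g_0, \ldots, g_{r-2}}
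$$
is graded by the quotient $K'$ of $\ZZ^{n+m+s}$ by the differences of
the exponent vectors of the $f_i$.
\end{construction}

\begin{theorem}
\label{thm:units}
A graded $\KK$-algebra $R$ is finitely generated and factorial, has an
effective lattice grading of complexity one, and satisfies $R_0 = \KK$,
if and only if it is isomorphic to an algebra of
Construction~\ref{constr:units} with $K'$ torsion free.
\end{theorem}

\begin{proof}
Monomials may now contain arbitrary integral powers of
$U_1, \ldots, U_s$. With this convention, the proof of
Proposition~\ref{prop:factorial} gives the ``if'' part. The only change
is that the group factor of $H$ is $\KK^* \times \ZZ^s$ instead
of~$\KK^*$.

Conversely, let $R$ be given. Every unit $\varepsilon$ is homogeneous,
and $R_0 = \KK$ implies
\begin{equation}
\label{eq:unit}
R_{\deg \varepsilon} \ = \ \KK \varepsilon .
\end{equation}
So $R^*/\KK^*$ embeds into $M$, and members of pencils are not units.
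Fix units $\varepsilon_1, \ldots, \varepsilon_s$ representing a basis
of $R^*/\KK^*$. Choose the primes $z_k$ so that they generate $R$
together with the $\varepsilon_j^{\pm 1}$. Then~\eqref{eq:general} and
Lemma~\ref{lem:general} hold with the same proofs, the units being
counted among the generators. The first two paragraphs of the proof of
Proposition~\ref{prop:pencil} now give a pencil $V$ such that every
general prime is associated to a member of $V$.

Consequently, any pencil $W$ has a basis $\varepsilon v$,
$\varepsilon' v'$, where $\varepsilon, \varepsilon'$ are units and
$v,v'$ are products of $c$ and $c'$ members of $V$, say with
$c \ge c'$. For a member $x$ of $V$, the power $x^{c-c'}$ has the
degree of $\varepsilon'/\varepsilon$. By~\eqref{eq:unit}, this forces
$c = c'$ and $\varepsilon'/\varepsilon \in \KK^*$. So every member of
$W$ is $\varepsilon$ times a product of $c$ members of $V$.

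Now define $a_i$, $\tau_{ij}$, $\sigma_k$, $\varphi$ and
$\psi \colon K' \to M$ as in the proof of Theorem~\ref{thm:main}, with
$\varphi(U_j) := \varepsilon_j$, and with $e_i$ recording the unit in
the factorization of $a_i$. Distinct monomials have nonproportional
images under $\varphi$. Let $h \ne h'$ be monomials sharing no $T_{ij}$
or $S_k$, whose images have equal degree. These images span a pencil.
As before, the members of $V$ dividing them are proportional to certain
$a_i$. So each of $h,h'$ is $U^e$ times a product of $c$ factors taken
from $f_0, \ldots, f_r$, with the same $e$ and $c$ for both. Hence
$\deg h = \deg h'$, and $\psi$ is an isomorphism. Thus $K'$ is torsion
free. By the ``if'' part, $\varphi$ is an epimorphism of domains of
equal dimension, and so it is an isomorphism.
\end{proof}

\end{document}
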